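\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Ric}{{\rm Ric}}
\newcommand{\MAX}{{\rm MAX}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\mmax}{m_{\rm max}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[An elementary proof of Schwarzschild--de Sitter uniqueness]
{An elementary proof of the uniqueness of Schwarzschild--de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Borghini,
Chru\'sciel and Mazzieri which characterizes the Schwarzschild--de Sitter
metrics by the equality of two virtual masses. The proof compares the
gradient of the lapse with that of a model solution, varying first the
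normalization of the lapse and then the mass of the model. Its only tool
from elliptic theory is the strong maximum principle. Analyticity,
{\L}ojasiewicz-type inequalities and the Cauchy--Kovalevskaya theorem are
not needed, and the argument works in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Static vacuum black holes are rigid when the cosmological constant $\Lambda$
is zero: under asymptotic flatness, only the Schwarzschild solution
occurs~\cite{Israel,Robinson,BunMas}. For $\Lambda<0$ there are several
partial analogues, for example~\cite{ChrHer,LeeNev}.

For $\Lambda>0$, classification results are available under conformal
flatness~\cite{Kobayashi,Lafontaine} or curvature pinching~\cite{Ambrozio}.
Some extra hypothesis is unavoidable, in view of the static solutions with
several black holes constructed in the recent
preprints~\cite{LeFRoz,McCormick}. The purpose of this paper is to give a
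simpler proof of the following result of Borghini, Chru\'sciel and
Mazzieri~\cite[Theorem~1.1]{BCM}.

\begin{theorem}[Black Hole Uniqueness]
\label{thm:main}
Let $(M,g)$ be a compact orientable $3$-dimensional static slice, bounded by
Killing horizons, of a vacuum spacetime with $\Lambda>0$, and let $u$ be its
lapse. Suppose that the complement of the set $\MAX(u)$ of maximum points of
$u$ consists of an outer region $M_+$ and an inner region $M_-$, both of
virtual mass $m\in(0,1/(3\sqrt3))$. Then $(M,g)$ is isometric to the static
slice between the two horizons of the Schwarzschild--de Sitter spacetime of
mass $m$.
\end{theorem}

We explain the terminology in dimension $n\geq3$, following~\cite{BM2,BCM}.
Normalize the metric so that $\Lambda=n(n-1)/2$, and the lapse so that its
maximum is $1$. A static slice bounded by Killing horizons is then a
\emph{static triple} $(M,g,u)$: a smooth compact connected Riemannian
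$n$-manifold with boundary, together with a smooth function $u$ which is
positive in the interior, vanishes on $\pa M$, has $\max_M u=1$, and solves
\begin{equation}
\label{eq:static}
u\,\Ric=\na^2u+n\,u\,g\,,\qquad \Delta u=-n\,u\,.
\end{equation}
Orientability is a standing assumption in~\cite[Section~4]{BCM}. Here it is
used only in the last step, to exclude a quotient by the antipodal map.

The models are the \emph{Birmingham--Kottler (BK) triples}. For
$0<m<\mmax=\sqrt{(n-2)^{n-2}/n^n}$, the function
$f_m(r)=1-r^2-2m\,r^{2-n}$ has two positive zeros $r_-<r_+$, and it attains
its maximum between them at $r_0=[(n-2)m]^{1/n}$. If $(E,g_E)$ is a closed
connected $(n-1)$-manifold with $\Ric_{g_E}=(n-2)g_E$, then
\begin{equation}
\label{eq:BK}
[r_-,r_+]\times E\,,\qquad
g_m=\frac{dr^2}{f_m(r)}+r^2g_E\,,\qquad
u_m=\sqrt{\frac{f_m(r)}{f_m(r_0)}}
\end{equation}
is a static triple, smooth up to the boundary once $r$ is replaced by
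arclength. It is the Schwarzschild--de Sitter slice when $E$ is the unit
sphere. We denote by $k_\pm(m)$ the value of $|\na u_m|$ on $\{r=r_\pm\}$.

A \emph{region} of a static triple is a connected component $N$ of
$M\setminus\MAX(u)$. To say that $N$ is \emph{outer} (sign $+$) or
\emph{inner} (sign $-$) with \emph{virtual mass} $m\in(0,\mmax)$ means that
\begin{equation}
\label{eq:mass}
\max_{N\cap\pa M}|\na u|=k_\pm(m)\,.
\end{equation}
This notion is due to Borghini and Mazzieri~\cite{BM1,BM2}, and we need
nothing about it beyond~\eqref{eq:mass}. Two distinct regions are
\emph{adjacent} if their closures meet. We deduce Theorem~\ref{thm:main}
from the following statement.

\begin{theorem}[Rigidity of adjacent regions]
\label{thm:adjacent}
Let $(M,g,u)$ be a static triple of dimension $n\geq 3$. Let $A$ be an outer
region and $B$ an adjacent inner region, with virtual masses
$m_A,m_B\in(0,\mmax)$. Then $m_A\geq m_B$. If $m_A=m_B=m$, then $(M,g,u)$ is
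isometric to a BK triple of mass $m$.
\end{theorem}

The inequality is known~\cite{BM2,BCM}. For $n=3$, rigidity was proved
in~\cite{BM2} when the cosmological horizon is connected, and in~\cite{BCM}
in general. For $n\geq4$, the argument of~\cite{BCM} shows that the
interface $\overline A\cap\overline B$ is umbilic with constant scalar
curvature, whereas its classification step requires an Einstein interface.
We have not found the higher-dimensional rigidity statement in the
literature.

The proof in~\cite{BCM} has four main ingredients. A gradient estimate is
obtained from an explicit weighted elliptic inequality and a reverse
{\L}ojasiewicz inequality. The interface is shown to be smooth by means of
the stratification of analytic sets. A fourth-order expansion of $u$
determines its second fundamental form. Finally, the Cauchy--Kovalevskaya
theorem recovers the metric.

Our proof rests on two observations. First, if $u$ is multiplied by a
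constant $\ep<1$, then its gradient cannot touch the model bound on
$\MAX(u)$. This gives the gradient estimate with no analysis near $\MAX(u)$,
and without knowing the coefficients of any elliptic inequality. Second, the
estimate, and with it the mass inequality, can be started from any level set
of $u$ instead of the horizons. If the masses were equal and the estimate
were strict on an intermediate level set, we could change one mass slightly
and violate the mass inequality. So equality is attained at a regular
interior point, where the ordinary strong maximum principle applies.

Several ideas are borrowed. Comparing $|\na u|^2$ with a function of $u$
read off from a model is in the tradition of~\cite{Robinson}. The gradient
estimate starting from the horizons, and the comparison of cubic terms on
the two sides of the interface, come from~\cite{BM2,BCM}. It is also known
that an interior contact point in such estimates forces umbilic level sets;
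see~\cite{ABBM} for the torsion problem. Shrinking an eigenfunction so that
its range lies inside that of a model is familiar from the gradient
comparison theorems of Kr\"oger and Bakry--Qian~\cite{Kroger,BakQia}, and
moving a parameter until first contact is the principle of the sliding
method~\cite{BerNir}. Lemma~\ref{lem:interface} adapts the usual proof of
the Morse lemma with parameters. Our contribution is to combine the two
observations above into a proof which needs none of the machinery
of~\cite{BCM}. No result of~\cite{BM1,BM2,BCM} is assumed.

In Section~\ref{sec:gradient} we prove the gradient estimate, and in
Section~\ref{sec:interface} the smoothness of interfaces.
Section~\ref{sec:criterion} identifies the triples that saturate the
estimate. The two theorems are proved in Section~\ref{sec:uniqueness}.

\section{Gradient estimate by rescaling}
\label{sec:gradient}

\subsection{The model profiles.}
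In the model~\eqref{eq:BK}, put $x=r/r_0$ and
\[
c=c(m)=\frac{\sqrt{f_m(r_0)}}{r_0}=\sqrt{\frac1{r_0^2}-\frac n{n-2}}\,,
\qquad
G(x)=x^2+\frac{2x^{2-n}-n}{n-2}\,.
\]
The function $c(m)$ is strictly decreasing, and
\[
1-u_m^2=c^{-2}\,G(x)\,,\qquad |\na u_m|^2=c^{-2}\,(x-x^{1-n})^2\,.
\]
Here $G(1)=0$, and $G'/2=x-x^{1-n}$ is strictly increasing and vanishes at
$x=1$. We can therefore define the \emph{profiles}
$\phi_m^\pm:[0,1]\to[0,\infty)$ by
\[
|\na u_m|^2=\phi_m^\pm(u_m)\qquad\text{on }\{\pm(x-1)\geq0\}\,.
\]
The value $\phi_m^\pm(t)$ is continuous in $(m,t)$, strictly decreasing in
$t$, and smooth in $t\in(0,1)$. Moreover $\phi_m^\pm(0)=k_\pm(m)^2$ and
$\phi_m^\pm(1)=0$.

We need one expansion. With $\xi=x-1$ we have
\[
x-x^{1-n}=n\xi-\tfrac{n(n-1)}2\,\xi^2+O(\xi^3)\,,\qquad
G=n\xi^2-\tfrac{n(n-1)}3\,\xi^3+O(\xi^4)\,.
\]
Let $\tau$ have the sign of $\xi$ and satisfy $\tau^2=1-u_m^2$. Then
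$\xi=c\tau/\sqrt n+O(\tau^2)$, and
$|\na u_m|^2/\tau^2=(x-x^{1-n})^2/G=n-\frac23n(n-1)\xi+O(\xi^2)$. Hence
\begin{equation}
\label{eq:expansion}
\phi_m^\pm\big(\sqrt{1-\tau^2}\big)=n\tau^2-\beta(m)\,\tau^3+O(\tau^4)
\qquad\text{as }\tau\to0^\pm\,,
\end{equation}
where $\beta(m)=\frac23(n-1)\sqrt n\,c(m)$ is strictly decreasing in $m$.

\subsection{Contact points and the estimate.}
In the rest of this section, $\phi$ is any one of the profiles $\phi_m^\pm$.
We use Hopf's strong maximum principle~\cite[Theorem~3.5]{GT} in the
following form. If a smooth function $Q\leq0$ on a connected open set
satisfies $\Delta Q+\langle X,\na Q\rangle-CQ\geq0$, with a bounded vector
field $X$ and a constant $C\geq0$, then either $Q<0$ or $Q\equiv0$.

\begin{lemma}[Contact points]
\label{lem:contact}
Let $v$ solve~\eqref{eq:static} on an open subset $\Omega$ of the interior
of $M$, with $0<v<1$ and $|\na v|^2\leq\phi(v)$. Then the set
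$Z=\{|\na v|^2=\phi(v)\}\subset\Omega$ is open, and the level sets of $v$ in
$Z$ are regular and totally umbilic.
\end{lemma}

\begin{proof}
Put $Q=|\na v|^2-\phi(v)$ and work near a point of $Z$. There $\na v\neq0$,
because $\phi(v)>0$. Let $\nu=\na v/|\na v|$, and let $T$ be the traceless
part of the restriction of $\na^2v$ to $\nu^\perp$. Thus $T=0$ means that
the level sets are umbilic. We write $\approx$ for equality up to an error
locally bounded by a constant times $|Q|+|\na Q|$, and we evaluate
$\phi,\phi',\phi''$ at $v$.

Differentiating $Q$ gives
$\na^2v(\nu,\cdot)\approx\frac12\phi'\langle\nu,\cdot\rangle$. Since
$\Delta v=-nv$, it follows that
\[
|\na^2v|^2\approx|T|^2+\tfrac14(\phi')^2
+\tfrac1{n-1}\big(nv+\tfrac12\phi'\big)^2 .
\]
By the Bochner formula and~\eqref{eq:static},
\[
\Delta|\na v|^2=2|\na^2v|^2+\frac{\langle\na|\na v|^2,\na v\rangle}{v}
\approx2|\na^2v|^2+\frac{\phi\,\phi'}v\,.
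\]
Also $\Delta(\phi(v))\approx\phi\,\phi''-nv\,\phi'$. Altogether,
\begin{equation}
\label{eq:Q}
\Delta Q\approx2|T|^2+\rho(v)\,,
\end{equation}
where the function $\rho$ on $(0,1)$ depends only on $n$ and $\phi$. The
same computation applies to $u_m$ on the half of the model that defines
$\phi$. There $Q$ and $T$ vanish identically, and $u_m$ takes every value in
$(0,1)$. Hence $\rho\equiv0$.

As $Q\leq0$, we conclude that $\Delta Q+C|\na Q|-CQ\geq0$ near our point,
for some constant $C\geq 0$. We can write $C|\na Q|=\langle X,\na Q\rangle$
with $|X|\leq C$, so the strong maximum principle gives $Q\equiv0$ near the
point. Then~\eqref{eq:Q} gives $T=0$.
\end{proof}

\begin{proposition}[Gradient estimate]
\label{pro:gradient}
Let $N$ be a region of a static triple and let $0\leq t<1$. If
$|\na u|^2\leq\phi(u)$ on $N\cap\{u=t\}$, then $|\na u|^2\leq\phi(u)$ on
$N\cap\{u\geq t\}$.
\end{proposition}

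\begin{proof}
On the compact set $K=\overline N\cap\{u\geq t\}$ consider the inequality
\begin{equation}
\label{eq:eps}
\ep^2|\na u|^2\leq\phi(\ep u)\,.
\end{equation}
It holds for small $\ep>0$, because $\phi(0)>0$. Let $\ep$ be the largest
number in $(0,1]$ for which it holds, and suppose that $\ep<1$. Then the set
$Z\subset K$ where equality holds in~\eqref{eq:eps} is compact and nonempty.

The set $Z$ misses $\MAX(u)$, where the two sides of~\eqref{eq:eps} are $0$
and $\phi(\ep)>0$. It also misses $N\cap\{u=t\}$, where
$\ep^2|\na u|^2\leq\ep^2\phi(t)<\phi(\ep t)$. Since
$\overline N\setminus N\subset\MAX(u)$, it lies in the open set
$\Omega=N\cap\{u>t\}$. Now $v=\ep u$ also solves~\eqref{eq:static}, so $Z$
is open by Lemma~\ref{lem:contact}. Thus $Z$ is a nonempty proper subset of
$M$ which is both open and closed. This is impossible, so $\ep=1$.
\end{proof}

\section{Regularity of the interfaces}
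\label{sec:interface}

Given adjacent regions $A$ and $B$, we set
\[
\Sigma=\overline A\cap\overline B\subset\MAX(u)\,,\qquad
U=A\cup\Sigma\cup B\,,\qquad
z=\begin{cases}
+\sqrt{1-u^2}&\text{on }A\cup\Sigma\,,\\
-\sqrt{1-u^2}&\text{on }B\,.
\end{cases}
\]

\begin{lemma}
\label{lem:interface}
The set $U$ is open, the function $z$ is smooth on $U$, and $|\na z|^2=n$ on
$\Sigma$. In particular, $\Sigma=\{z=0\}$ is a closed two-sided hypersurface.
\end{lemma}

\begin{proof}
It suffices to work near a point $p\in\Sigma$. Since $\na u(p)=0$ and
$\Delta u(p)<0$, there are coordinates $(y^1,y')$ centered at $p$ with
$\pa_1^2u(p)<0$. By the implicit function theorem, $\{\pa_1u=0\}$ is locally
a graph $y^1=\eta(y')$. Replace $y^1$ by $y^1-\eta(y')$, which does not
change $\pa_1$. On a small coordinate cube we then have $\pa_1^2u<0$ and
$\{\pa_1u=0\}=\{y^1=0\}$.

The two half-cubes $\{\pm y^1>0\}$ are connected and miss $\MAX(u)$, so each
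lies in a single region. Their union is dense in the cube, and both open
sets $A$ and $B$ meet the cube. Hence, up to changing the sign of $y^1$, we
have $\{y^1>0\}\subset A$ and $\{y^1<0\}\subset B$. It follows that
$\{y^1=0\}\subset\Sigma$, and the cube lies in $U$.

By Taylor's formula, $1-u^2=(y^1)^2F$ with $F$ smooth and positive.
Therefore $z=y^1\sqrt F$ is smooth. Finally, on $\Sigma$ we have
$2|\na z|^2=\Delta(z^2)=-\Delta(u^2)=2n$.
\end{proof}

\section{A criterion for the Birmingham--Kottler triples}
\label{sec:criterion}

When the gradient estimate is saturated, the metric is found by following
the gradient lines of $u$.

\begin{proposition}
\label{pro:criterion}
Let $A,B$ be adjacent regions of a static triple $(M,g,u)$. If
$|\na u|^2=\phi_m^+(u)$ on $A$ and $|\na u|^2=\phi_m^-(u)$ on $B$, then
$(M,g,u)$ is isometric to a BK triple of mass $m$.
\end{proposition}

\begin{proof}
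Write the model metric as $ds^2+r(s)^2g_E$, with $s\in[s_-,s_+]$,
$r(0)=r_0$ and $r'=\sqrt{f_m(r)}$. Regard $u_m$ as a function of $s$, and
note that $u_m'(s)\neq0$ for $s\neq0$. Define $\sigma:U\to[s_-,s_+]$ by
\[
u=u_m(\sigma)\,,\qquad \sigma>0\ \text{ on }A\,,\qquad
\sigma<0\ \text{ on }B\,.
\]
This function is smooth on $A\cup B$. It is also smooth near $\Sigma$:
Lemma~\ref{lem:interface}, applied to the model, shows that there $s$ is a
smooth function of $z$ near $z=0$, and $\sigma$ is the same function of $z$
on $U$. The hypothesis says that $|\na u|^2=u_m'(\sigma)^2$. So
$|\na\sigma|=1$ on $A\cup B$, and by continuity on $U$.

The sets $\Sigma$ and $\{|\sigma|\geq\delta\}$, for $\delta>0$, are compact.
Hence the integral curves of $\na\sigma$ through $\Sigma$ continue in both
directions until they reach $\{\sigma=s_\pm\}\subset\pa M$. They give a
diffeomorphism of $[s_-,s_+]\times\Sigma$ onto a compact open subset of $M$,
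that is, onto $M$. In particular $\Sigma$ is connected, and in these
coordinates $\sigma=s$, $u=u_m(s)$ and $g=ds^2+h_s$, with $h_s$ a metric on
$\Sigma$.

For $s\neq0,s_\pm$, the level sets of $s$ are umbilic by
Lemma~\ref{lem:contact}. Their mean curvature $\Delta s$ is determined by
$u_m''+u_m'\,\Delta s=-nu_m$, so it has the same value $(n-1)r'/r$ as in the
model. Therefore $\pa_sh_s=2(r'/r)h_s$, and
\[
g=ds^2+r(s)^2g_\Sigma
\]
for a fixed metric $g_\Sigma$ on $\Sigma$.

At $s=0$ the Hessian of $u$ vanishes on $T\Sigma$, so~\eqref{eq:static}
gives $\Ric=n\,r_0^2\,g_\Sigma$ on $T\Sigma$. On the other hand, the warped
product formula gives
$\Ric=\Ric_{g_\Sigma}-\big(rr''+(n-2)(r')^2\big)g_\Sigma$ on $T\Sigma$. Since
$r''(0)=f_m'(r_0)/2=0$ and $(n-2)\,r'(0)^2=n-2-n\,r_0^2$, we obtain
$\Ric_{g_\Sigma}=(n-2)g_\Sigma$.
\end{proof}

\section{Comparison of the masses and Black Hole Uniqueness}
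\label{sec:uniqueness}

\subsection{The mass inequality on an arbitrary level set.}

\begin{proposition}
\label{pro:masses}
Let $A,B$ be adjacent regions of a static triple. Suppose that, for some
$t\in[0,1)$ and $m_+,m_-\in(0,\mmax)$,
\[
|\na u|^2\leq\phi_{m_+}^+(t)\ \text{ on }A\cap\{u=t\}\,,\qquad
|\na u|^2\leq\phi_{m_-}^-(t)\ \text{ on }B\cap\{u=t\}\,.
\]
Then $m_+\geq m_-$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:interface}, there is a smooth curve $\gamma$ crossing
$\Sigma$ with $z(\gamma(\tau))=\tau$ for small $|\tau|$. From $u^2=1-z^2$ we
get $|\na u|^2=z^2\cdot|\na z|^2/u^2$, and the last factor is smooth near
$\Sigma$ and equals $n$ on $\Sigma$. So, for some real number $b$,
\[
|\na u|^2(\gamma(\tau))=n\tau^2-b\,\tau^3+O(\tau^4)\,.
\]
By Proposition~\ref{pro:gradient}, for small $|\tau|$ this is at most
$\phi_{m_+}^+(\sqrt{1-\tau^2})$ if $\tau>0$, and at most
$\phi_{m_-}^-(\sqrt{1-\tau^2})$ if $\tau<0$. Comparison
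with~\eqref{eq:expansion} yields $\beta(m_+)\leq b\leq\beta(m_-)$. As
$\beta$ is strictly decreasing, $m_+\geq m_-$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:adjacent}.}
By~\eqref{eq:mass}, Proposition~\ref{pro:masses} applies with $t=0$,
$m_+=m_A$ and $m_-=m_B$. Hence $m_A\geq m_B$.

Suppose now that $m_A=m_B=m$. Proposition~\ref{pro:gradient} with $t=0$
gives
\begin{equation}
\label{eq:both}
|\na u|^2\leq\phi_m^+(u)\ \text{ on }A\,,\qquad
|\na u|^2\leq\phi_m^-(u)\ \text{ on }B\,.
\end{equation}
Assume that the first inequality is strict on the compact set
$A\cap\{u=1/2\}$. By continuity in the mass,
$|\na u|^2\leq\phi_{m'}^+(1/2)$ on that set for some $m'<m$. But
Proposition~\ref{pro:masses} with $t=1/2$, $m_+=m'$ and $m_-=m$ then gives
$m'\geq m$, a contradiction.

So equality holds at some point of the connected set $A\setminus\pa M$. The
points of equality form a closed subset of it, which is also open by
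Lemma~\ref{lem:contact}. Thus $|\na u|^2=\phi_m^+(u)$ on $A\setminus\pa M$,
and by continuity on $A$. The same argument on $B$, with $m_+=m$ and
$m_-=m'>m$, gives equality in the second inequality of~\eqref{eq:both}.
Proposition~\ref{pro:criterion} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}.}
Since $\Delta u\neq0$ on $\MAX(u)$, this set has empty interior. Hence
$M=\overline{M_+}\cup\overline{M_-}$, and the regions $M_+$ and $M_-$ are
adjacent because $M$ is connected. By Theorem~\ref{thm:adjacent},
$(M,g,u)$ is a BK triple of mass $m$. Its fibre is a closed connected
surface of Gauss curvature $1$, which is orientable because $M$ is. The
fibre is therefore the unit sphere, and $(M,g)$ is the Schwarzschild--de
Sitter slice of mass $m$. \qed

\end{document}
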